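# Competing with Linear Prices: Statistical and Computational Limits in High Dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

We study *contextual pricing* when nothing is assumed about how valuations depend on features. In each of $T$ rounds, a seller sees a feature vector in $\mathbb R^d$, posts a price, and learns only whether the buyer purchased. The benchmark is the best affine pricing policy. Earlier work determined the regret when $d$ is small relative to $T$, using an exponential-time algorithm. It left open both the high-dimensional regret and the power of efficient sellers.

We determine the minimax regret in every dimension, up to logarithmic factors. For Euclidean unit balls it is $\min\{d^{1/3}T^{2/3},\,T^{4/5}\}$, for both i.i.d. and adversarial data. For i.i.d. data, we characterize the regret of *every* convex symmetric class of weights on a convex feature set through its fat-shattering dimension. The main step is a lower bound that hides a sparse parity inside an unknown range of prices.

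We then turn to computation. We give a polynomial-time seller with regret $O(T\log\log T/\log T)$ in every dimension. If learning parity with noise in $k$ variables takes time $2^{k^{1-o(1)}}$, then the exponent of $\log T$ in this bound cannot be improved.

## 1 Introduction

In *contextual pricing*, a seller offers a sequence of differentiated goods, each described by a vector of features. The seller posts a price, and the buyer purchases if their private valuation is at least that price. The valuation is never disclosed, so the seller has to learn from one bit per round. Online retail and the sale of advertising slots are standard applications (Cohen et al., 2020).

Most of the literature assumes that valuations are linear in the features, up to independent noise. The *agnostic* model of Xu and Wang (2022) drops this assumption. Features and valuations are arbitrary, and the seller only aims to earn as much as the best linear pricing policy. Xu and Wang obtain regret $\widetilde\Theta(d^{1/3}T^{2/3})$ under the standing assumption $T\ge d^4$, with an algorithm that takes time exponential in $d$.

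When features are numerous, one bounds the norm of the policy and seeks guarantees that do not depend on $d$. Such guarantees are known when the seller *observes* valuations (Liu et al., 2020; Huh and Kandasamy, 2025). These works leave the following question unanswered: *How well can a seller who sees only purchases compete with linear prices in high dimension, with and without computational constraints?*

### 1.1 Our Contributions

We answer the statistical and the computational halves of the question in turn.

#### 1.1.1 Part One: The Minimax Regret

Sections 3 and 4 determine the regret of computationally unbounded sellers. For the Euclidean norm, we obtain the following (Theorem 4.3).

**Theorem (Informal).** *When features and weights lie in the Euclidean unit ball, the minimax regret is $\widetilde\Theta(\min\{d^{1/3}T^{2/3},\,T^{4/5}\})$, for both i.i.d. and adversarial data.*

For comparison, the lower bound of Xu and Wang (2022) reaches only $T^{3/4}$ in the range $T\ge d^4$. With observed valuations, regret $\widetilde O(T^{3/4})$ is achievable in every dimension (Huh and Kandasamy, 2025). Purchase feedback is therefore polynomially harder in high dimension.

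The Euclidean rate is an instance of a general rule (Theorems 3.5 and 4.2). Let $\mathrm{fat}(\gamma)$ denote the fat-shattering dimension of the linear class at scale $\gamma$.

**Theorem (Informal).** *For every convex feature set and every convex symmetric set of weights, the minimax regret for i.i.d. data is $\widetilde\Theta(\rho T)$, where $\rho$ is the scale at which $1+\mathrm{fat}(\rho)$ crosses $\rho^3T$.*

The upper bounds combine known tools. The new part is the lower bound, whose idea is as follows. At accuracy $\gamma$, the seller has to locate the intercept among about $1/\gamma$ windows of prices. The seller also has to learn about $\mathrm{fat}(\gamma)$ bits describing the weights. If the right window could be recognized first, these two costs would add. We make them multiply, by building instances in which recognizing the window is as hard as learning the weights. Each feature vector is an average of $O(\log T)$ shattered points, and demand in the right window depends on the *parity* of the corresponding hidden bits. A linear policy can track this parity, because the revenue curve oscillates inside the window.

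#### 1.1.2 Part Two: Polynomial-Time Sellers

Section 5 shows that efficient sellers can have sublinear regret, but only barely (Theorems 5.2 and 5.5).

**Theorem (Informal).** *For Euclidean unit balls, a polynomial-time seller achieves regret $O(T\log\log T/\log T)$. If learning parity with noise (LPN) has no polynomial-time algorithm, then no polynomial-time seller achieves regret $\mathrm{poly}(d)\,T^{1-c}$ for any $c>0$. If LPN in $k$ variables takes time $2^{k^{1-o(1)}}$, then none achieves $O(T/\log^{1+c}T)$.*

The algorithm uses only purchases and handles adversarial data. The hardness results hold even for i.i.d. data with observed valuations, and they allow the seller to compute prices in any way.

### 1.2 Related Works

**Works on Pricing with a Model of Valuations.** Without features, Kleinberg and Leighton (2003) prove that the regret is $\widetilde\Theta(T^{2/3})$. We use their ideas of rounding prices down and of perturbing an equal-revenue distribution. Noiseless linear valuations are studied by Cohen et al. (2020) and Liu et al. (2021). For linear valuations with unknown additive noise, Xu and Wang (2026) obtain the optimal dependence $\widetilde O(T^{2/3})$ on the horizon.

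**Works on Agnostic Pricing.** The closest work with our feedback model is that of Xu and Wang (2022), discussed above. Mohri and Muñoz Medina (2014) and Liu et al. (2020) learn linear prices from samples of valuations. The latter give an approximation scheme and rule out a fully polynomial one under the exponential time hypothesis.

Huh and Kandasamy (2025) study the online version with observed bids. They obtain regret $O(\epsilon T+\epsilon^{-1}\sqrt{T\log(T/\epsilon)})$ in time $(T/\epsilon)^{O(\epsilon^{-2})}\mathrm{poly}(d)$. Restarting their algorithm on short blocks gives regret $O(T\sqrt{\log\log T/\log T})$ in polynomial time. Our algorithm squares this average regret while using less feedback. They also prove a hardness result, but only for sellers that select an affine policy before seeing the features.

**Related Techniques in Other Settings.** Cesa-Bianchi et al. (2017) use chaining to improve on single-scale discretization under richer forms of partial feedback. Our lower bound rules out a polynomial improvement of this kind for linear prices with purchase feedback. Its proof adapts the second-moment method for mixtures (Ingster and Suslina, 2003) to an adaptive seller. Writing a parity as a function of a linear form is a familiar step in hardness proofs for halfspaces (Kalai et al., 2008; Daniely, 2016). Our efficient algorithm uses the kernel of Shalev-Shwartz et al. (2011) and the distance penalty of Cutkosky and Orabona (2018).

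## 2 Preliminaries

Section 2.1 describes the interaction between the seller and the buyers. Section 2.2 defines the regret and the quantity that governs it.

### 2.1 Agnostic Pricing Problems

An *agnostic pricing problem* is a pair $(\mathcal X,\mathcal W)$ of nonempty convex subsets of $\mathbb R^d$, containing features and weights respectively. We require that $\mathcal W=-\mathcal W$ and that $|\langle w,x\rangle|\le1$ for all $w\in\mathcal W$ and $x\in\mathcal X$.

For $q\in[2,\infty)$ and $q^*:=q/(q-1)$, the *$\ell_q$ problem* takes $\mathcal W$ and $\mathcal X$ to be the unit balls of $\ell_q$ and $\ell_{q^*}$. We call the case $q=2$ the *Euclidean problem*.

The seller knows $(\mathcal X,\mathcal W)$ and the horizon $T\ge2$, and may randomize. Round $t$ has three steps:

1. A feature vector $x_t\in\mathcal X$ is revealed, while the valuation $v_t\in[0,1]$ stays hidden.
2. The seller posts a price $p_t\in[0,1]$.
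3. The seller observes $y_t:=\mathbf 1\{p_t\le v_t\}$ and earns $r(p_t,v_t):=p_ty_t$.

Let $\mathrm{clip}(z)$ be the point of $[0,1]$ nearest to $z$. Lowering a price never loses a sale, so for all reals $z'\le z$ and all $v$,
$$r(\mathrm{clip}(z'),v)\ \ge\ r(\mathrm{clip}(z),v)-(z-z').\tag{1}$$

### 2.2 Regret and the Critical Scale

The benchmark policies are $f_{w,b}(x):=\mathrm{clip}(b+\langle w,x\rangle)$, with $w\in\mathcal W$ and $b\in[-1,2]$. Other intercepts give no new policies. The *regret* of a seller is
$$\sup_{w,b}\ \mathbb E\Big[\sum_{t=1}^T r(f_{w,b}(x_t),v_t)-r(p_t,v_t)\Big].$$

We write $\mathcal R_T^{\rm adv}$ for the minimax regret when the pairs $(x_t,v_t)$ form an arbitrary sequence fixed in advance. We write $\mathcal R_T^{\rm iid}$ for the minimax regret when they are drawn independently from an unknown distribution. Clearly, $\mathcal R_T^{\rm iid}\le\mathcal R_T^{\rm adv}$.

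**Definition 2.1 (Critical scale).** For $\gamma>0$, let $\mathrm{fat}(\gamma)$ be the largest $k$ for which there are $x^1,\dots,x^k\in\mathcal X$ and reals $\tau_1,\dots,\tau_k$ with the following property: for every $\sigma\in\{\pm1\}^k$, some $w_\sigma\in\mathcal W$ satisfies $\sigma_i(\langle w_\sigma,x^i\rangle-\tau_i)\ge\gamma$ for all $i$. The *critical scale* is
$$\rho_T:=\sup\{\gamma\in(0,1]:\ 1+\mathrm{fat}(\gamma)\ge\gamma^3T\}.$$

Note that $\rho_T\ge T^{-1/3}$. Logarithms are natural unless a base is shown, and hidden constants are absolute unless they carry a subscript.

## 3 How Much Regret Is Unavoidable?

This section contains our main lower bound. Section 3.1 builds the hard instances, and Section 3.2 shows that no seller handles all of them.

### 3.1 Hiding a Parity in a Window of Prices

We begin with valuations whose revenue curve can be perturbed freely on a grid. Given an integer $L\ge2$, let
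$$\delta:=\frac1{4L},\qquad g_\ell:=\frac14+\ell\delta,\qquad D_\ell:=\frac1{8g_\ell}\qquad(0\le\ell<L).$$

**Lemma 3.1.** *For every $a\in[-1,1]^L$, there is a distribution $\mathcal V(a)$ on $V:=\{0,g_0,\dots,g_{L-1}\}$ with $\Pr[v\ge g_\ell]=D_\ell(1+\delta a_\ell/2)$. Under $\mathcal V(a)$, the price $g_\ell$ has expected revenue $\frac18+\frac\delta{16}a_\ell$.*

*Moreover, every price $p$ has an index $\ell(p)$ such that, for all $v\in V$, we have $r(p,v)\le r(g_{\ell(p)},v)$, and $\mathbf 1\{p\le v\}$ is determined by $p$ and $\mathbf 1\{g_{\ell(p)}\le v\}$.*

By the second part, we may assume in this section that the seller always posts a grid price $g_{\ell_t}$.

Next, the convexity and symmetry of $\mathcal W$ turn shattering into exact interpolation.

**Lemma 3.2.** *If $k=\mathrm{fat}(\gamma)\ge1$, then there are $x^1,\dots,x^k\in\mathcal X$ such that every vector in $[-\gamma,\gamma]^k$ equals $(\langle w,x^i\rangle)_{i\le k}$ for some $w\in\mathcal W$.*

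**Definition 3.3 (Parity instances).** Fix integers $K\ge4$ and $s\ge1$, and let $L:=K(s+1)$. Take $x^1,\dots,x^k$ from Lemma 3.2 at a scale $\gamma\ge s\delta$. Split the grid indices into the *windows*
$$B_j:=\{j(s+1)+i:\ 0\le i\le s\}\qquad(0\le j<K),$$
and set $\chi_\ell:=(-1)^i$ for $\ell=j(s+1)+i$. For $u\in\{0,1\}^k$, instance $(j,u)$ generates each round independently as follows.

- Draw $I=(i_1,\dots,i_s)$ uniformly from $\{1,\dots,k\}^s$, and reveal $x:=\frac1s(x^{i_1}+\dots+x^{i_s})\in\mathcal X$.
- Let $N_u(I):=u_{i_1}+\dots+u_{i_s}$ and $h_u(I):=(-1)^{N_u(I)}$.
- Draw $v\sim\mathcal V(a)$, where $a_\ell:=\chi_\ell\,h_u(I)\,\mathbf 1\{\ell\in B_j\}$.

We also allow $s=0$. In that case no shattered points are needed: $x$ is a fixed point of $\mathcal X$, $N_u=0$, and $u$ plays no role.

An affine policy performs well on instance $(j,u)$. Choose $w_u\in\mathcal W$ with $\langle w_u,x^i\rangle=s\delta u_i$ for all $i$, or $w_u=0$ if $s=0$, and let $b:=g_{j(s+1)}$. Then $f_{w_u,b}$ posts the grid price with index $\ell=j(s+1)+N_u(I)$, at which $a_\ell=1$. It therefore earns $\frac18+\frac\delta{16}$ per round.

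No price earns more than this, and grid prices outside $B_j$ earn $\frac18$. Let $T_j$ be the number of rounds with $\ell_t\in B_j$. The regret on instance $(j,u)$ is then at least
$$\frac\delta{16}\,\mathbb E_{j,u}[T-T_j].\tag{2}$$

### 3.2 The Right Window Cannot Be Recognized

The next lemma is the core of the lower bound.

**Lemma 3.4.** *Let $n:=\lfloor2T/K\rfloor$, and suppose that one of the following holds:*

- *(a) $2^s\ge T$, $\ k\ge16\log T$, and $n\delta^2\le k/4$;*
- *(b) $s=0$ and $n\delta^2\le1/8$.*

*Then, for every seller, there is an instance $(j,u)$ with $\Pr_{j,u}[T_j\le n]\ge1/4$.*

Case (b) is the classical fact that testing a window takes about $1/\delta^2$ visits. Case (a) says that the parity raises this cost to about $k/\delta^2$. This holds even though the seller sees the features before deciding which window to test. Combining the lemma with (2) gives the following.

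**Theorem 3.5.** *Every agnostic pricing problem satisfies $\mathcal R_T^{\rm iid}=\Omega(\rho_TT/\log T)$.*

In the hard instances, $f_{w_u,b}$ is optimal among *all* maps from features to prices. The bound therefore persists even if the seller is promised that the unrestricted optimal policy is affine.

## 4 Matching the Lower Bound

Section 4.1 turns any finite approximation of the linear class into a seller. Section 4.2 supplies the approximations for i.i.d. and adversarial data.

### 4.1 From Finite Covers to Sellers

A *predictor* $z$ outputs a real number $z_t$ as a function of $x_1,\dots,x_t$. On a given sequence, let $\mathrm{err}_\gamma(z,w)$ count the rounds with $|z_t-\langle w,x_t\rangle|>\gamma$. Following Xu and Wang (2022), we shade the predictions downward and run EXP4.

**Lemma 4.1.** *For every finite family $\mathcal Z$ of predictors and every $\gamma\in(0,1]$, there is a seller whose regret against $f_{w,b}$, for every fixed sequence and every $(w,b)$, is at most*
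$$4\gamma T+\min_{z\in\mathcal Z}\mathrm{err}_\gamma(z,w)+O\Big(\sqrt{(T/\gamma)\log(6|\mathcal Z|/\gamma)}\Big).$$

### 4.2 Results for I.I.D. and Adversarial Data

For i.i.d. data, we build $\mathcal Z$ from an initial sample of features, as Beygelzimer et al. (2011) do for VC classes.

**Theorem 4.2.** *Every agnostic pricing problem satisfies $\mathcal R_T^{\rm iid}=O(\rho_TT\log T)$.*

Together with Theorem 3.5, this determines $\mathcal R_T^{\rm iid}$ within a factor $O(\log^2T)$, uniformly over all problems.

For adversarial data, we enumerate the possible mistake patterns of an online learner. This device is due to Ben-David et al. (2009), and Huh and Kandasamy (2025) use a version of it for Euclidean pricing. Our learner is a variant of the $p$-norm perceptron of Grove et al. (2001).

**Theorem 4.3.** *Fix $q\in[2,\infty)$ and let $Q:=\min\{d^{1/3}T^{2/3},\,T^{(q+2)/(q+3)}\}$. For all $d$ and $T$, the $\ell_q$ problem satisfies*
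$$\Omega(Q/\log T)\ \le\ \mathcal R_T^{\rm iid}\ \le\ \mathcal R_T^{\rm adv}\ \le\ O_q\big(Q\sqrt{\log T}\big).$$

## 5 What Can Be Achieved in Polynomial Time?

The sellers of Section 4 maintain exponentially many predictors. We now restrict attention to the Euclidean problem and to sellers running in time $\mathrm{poly}(d,T)$. Section 5.1 gives an algorithm, and Section 5.2 gives a nearly matching conditional lower bound.

### 5.1 An Efficient Seller with Sublinear Regret

We replace each policy by a *randomly discounted* one whose price probabilities are linear functions in a Hilbert space. Let $\psi(x):=(2^{-i/2}x^{\otimes i})_{i\ge0}$, an element of $\mathcal H:=\bigoplus_{i\ge0}(\mathbb R^d)^{\otimes i}$. On the unit ball,
$$\langle\psi(x),\psi(x')\rangle=\frac1{1-\langle x,x'\rangle/2}\le2.$$
For $F=(F_\ell)_{\ell<S}\in\mathcal H^S$, write $F(x):=(\langle F_\ell,\psi(x)\rangle)_{\ell<S}$. Let $\Delta$ be the probability simplex in $\mathbb R^S$.

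**Lemma 5.1.** *For every $\epsilon\in(0,1/2]$, there are $S=O(\epsilon^{-1}\log(1/\epsilon))$ explicit prices $\bar p_0,\dots,\bar p_{S-1}$ with the following property. For every $(w,b)$, there is $F^\star\in\mathcal H^S$ with $\|F^\star\|\le e^{2S}$ such that, for all $x\in\mathcal X$ and $v\in[0,1]$,*
$$F^\star(x)\in\Delta\qquad\text{and}\qquad\sum_\ell F^\star(x)_\ell\,r(\bar p_\ell,v)\ \ge\ r(f_{w,b}(x),v)-3\epsilon.$$

Expected revenue is linear in $F$, so we can use online gradient descent (Zinkevich, 2003). The iterates need not output probability vectors, and a distance penalty accounts for this.

**Algorithm 1 (Kernelized Discounted Pricing).** Given $\epsilon$, set $G:=3S/\epsilon$, $\eta:=e^{2S}/(G\sqrt T)$, and $F^1:=0$. In round $t$:

1. Compute $\alpha_t:=F^t(x_t)$ and its Euclidean projection $\mu_t$ onto $\Delta$.
2. Draw $\ell_t$ from $\nu_t:=(1-\epsilon)\mu_t+(\epsilon/S)\mathbf 1$, and post $p_t:=\bar p_{\ell_t}$.
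3. Let $\hat r_t\in\mathbb R^S$ have entry $p_ty_t/\nu_t(\ell_t)$ at index $\ell_t$ and zeros elsewhere.
4. Let $\nabla_t$ be a subgradient at $\alpha_t$ of $\phi_t(\alpha):=-\langle\hat r_t,\alpha\rangle+\|\hat r_t\|\,\mathrm{dist}(\alpha,\Delta)$.
5. Set $F^{t+1}:=F^t-\eta\,\nabla_t\otimes\psi(x_t)$.

**Theorem 5.2.** *On every sequence, Algorithm 1 has regret at most $4\epsilon T+(1/\epsilon)^{O(1/\epsilon)}\sqrt T$. For large $T$ and a suitable $\epsilon=\Theta(\log\log T/\log T)$, its regret is $O(T\log\log T/\log T)$, and it performs $O(T^2(d+\log T))$ arithmetic operations.*

### 5.2 Substantially Smaller Regret Breaks LPN

**Definition 5.3 (LPN).** A *noisy parity source* draws $u\in\{0,1\}^k$ uniformly, once. It then emits independent pairs $(z,\zeta)$, where $z\in\{0,1\}^k$ is uniform and $\zeta$ is the bit $\langle z,u\rangle\bmod2$, flipped with probability $1/4$. A *uniform source* emits independent uniform pairs. An algorithm *solves LPN* if, for all large $k$, its acceptance probabilities on the two sources differ by at least $1/10$.

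To our knowledge, the fastest algorithm for LPN takes time $2^{O(k/\log k)}$ (Blum et al., 2003). Our reduction rests on one observation: on an oscillating revenue curve, a seller with small regret must predict the labels $\zeta$.

**Proposition 5.4.** *Suppose that a seller has regret at most $T/(256(k+1))$ on every i.i.d. instance of the Euclidean problem with $d=k$. The seller may observe $v_t$ after round $t$. Then one run of the seller and $\mathrm{poly}(k,T)$ additional time distinguish the two sources with advantage at least $1/10$.*

**Theorem 5.5.** *Fix $c,C>0$. The following hold for polynomial-time sellers, even with i.i.d. data and observed valuations.*

1. *If no polynomial-time algorithm solves LPN, then no seller has regret $O(d^CT^{1-c})$.*
2. *If, for every $\beta<1$, no algorithm solves LPN in time $2^{O(k^\beta)}$, then no seller has regret $O(T/\log^{1+c}T)$ uniformly in $d$.*

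Both Euclidean lower bounds, statistical and computational, also hold in the model of Xu and Wang (2022), which has nonnegative vectors and no intercept. Indeed, taking $x^i=e_i$ in Section 3, both constructions use nonnegative features and weights with $\|w\|\le1/2$ and $0\le b\le1/2$. It suffices to replace $x$ by $(1,x)/\sqrt2$ and $(b,w)$ by $\sqrt2\,(b,w)$.

# Appendix

Appendices A, B, and C prove the statements of Sections 3, 4, and 5, respectively.

## A Proofs Omitted from Section 3

### Proof of Lemma 3.1

Since $g_\ell\in[1/4,1/2)$, we have $D_\ell\in(1/4,1/2]$ and
$$D_\ell-D_{\ell+1}=\frac{\delta}{8g_\ell g_{\ell+1}}\ge\frac\delta2.$$
Each perturbation $D_\ell\delta a_\ell/2$ has absolute value at most $\delta/4$. Hence the prescribed tail probabilities are non-increasing and lie in $[0,1]$, so they define a distribution on $V$. Multiplying them by $g_\ell$ gives the stated revenues.

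If $0<p\le g_{L-1}$, let $\ell(p)$ be the least index with $g_{\ell(p)}\ge p$. The two prices sell to the same valuations in $V$, and the grid price is at least as high. Any other price earns zero and has the same feedback for all $v\in V$, so we can set $\ell(p):=0$. ∎

### Proof of Lemma 3.2

Take the points and weights of Definition 2.1. The vector $\tilde w_\sigma:=(w_\sigma-w_{-\sigma})/2$ belongs to $\mathcal W$ and satisfies $\sigma_i\langle\tilde w_\sigma,x^i\rangle\ge\gamma$ for all $i$.

Let $P$ be the convex hull of the $2^k$ vectors $(\langle\tilde w_\sigma,x^i\rangle)_i$. For $\lambda\in\mathbb R^k$, choosing $\sigma$ to match the signs of $\lambda$ gives $\max_{y\in P}\langle\lambda,y\rangle\ge\gamma\|\lambda\|_1$. The right-hand side is the support function of $[-\gamma,\gamma]^k$, so $P$ contains this cube. Every point of $P$ is realized by some $w\in\mathcal W$, because $\mathcal W$ is convex. ∎

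### Proof of Lemma 3.4

The *transcript* consists of the seller's random seed and the triples $(I_t,\ell_t,y_t)$. Let $\Pr_0$ be its law when features are drawn as in Definition 3.3 and valuations are drawn independently from $\mathcal V(0)$.

Some window $j$ has $\mathbb E_0T_j\le T/K$. Fix this $j$ and let $E:=\{T_j\le n\}$. Since $n+1>2T/K$, Markov's inequality gives $\Pr_0[E]\ge1/2$.

**Part I: Truncated likelihood ratios.** Let $A_t$ be the indicator that round $t$ is one of the first $n$ rounds with $\ell_t\in B_j$. It is determined before $y_t$ is observed. Define
$$\xi_t:=A_t\,\frac\delta2\,\chi_{\ell_t}\,\frac{y_t-D_{\ell_t}}{1-D_{\ell_t}},\qquad\Lambda^u_t:=\prod_{\tau\le t}\big(1+\xi_\tau h_u(I_\tau)\big),\qquad\Lambda_t:=\mathbb E_u\Lambda_t^u,$$
where $u$ is uniform. As $D_\ell\le1/2$, we have $|\xi_t|\le\delta/2$, so every $\Lambda^u_t$ is positive.

Under $\Pr_0$, conditionally on the transcript up to and including $(I_t,\ell_t)$, the bit $y_t$ has mean $D_{\ell_t}$. Under the same conditioning, therefore,
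$$\mathbb E_0[\xi_t\mid\cdot]=0,\qquad\mathbb E_0[\xi_t^2\mid\cdot]=A_t\,\frac{\delta^2}4\cdot\frac{D_{\ell_t}}{1-D_{\ell_t}}\le A_t\,\frac{\delta^2}4.\tag{3}$$
Thus $\Lambda_t^u$ and $\Lambda_t$ are martingales with mean one. Moreover, $(\Lambda_t^u)^2(1+\delta^2/4)^{-(A_1+\dots+A_t)}$ is a supermartingale. Since $\sum_tA_t\le n$, it follows that
$$\mathbb E_0(\Lambda_t^u)^2\le e^{n\delta^2/4}\qquad\text{for all }t\text{ and }u.\tag{4}$$

When $A_t=1$, checking the cases $y_t=1$ and $y_t=0$ shows that $1+\xi_th_u(I_t)$ is the conditional likelihood ratio of $y_t$ between instance $(j,u)$ and $\Pr_0$. When $\ell_t\notin B_j$, that ratio is one. Hence, on the event $E$, the variable $\Lambda_T^u$ is the likelihood ratio of the whole transcript. Writing $M_t:=\mathbb E_0\Lambda_t^2$, we obtain
$$\mathbb E_u\Pr\nolimits_{j,u}[E]=\mathbb E_0[\Lambda_T\mathbf 1_E]\ \ge\ \Pr\nolimits_0[E]-\mathbb E_0|\Lambda_T-1|\ \ge\ \frac12-\sqrt{M_T-1}.$$

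It remains to show that $M_T\le17/16$. In case (b), we have $\Lambda_T=\Lambda_T^u$, and (4) gives $M_T\le e^{1/32}\le17/16$.

**Part II: The second moment in case (a).** We have $\Lambda_t-\Lambda_{t-1}=\xi_t\,\mathbb E_u[\Lambda^u_{t-1}h_u(I_t)]$. By (3) and $A_t\le1$,
$$M_t-M_{t-1}\le\frac{\delta^2}4\,\mathbb E_0\Big[\big(\mathbb E_u[\Lambda^u_{t-1}h_u(I_t)]\big)^2\Big].$$
The right-hand side does not involve the seller's choice in round $t$. We can therefore average over $I_t$, which is uniform and independent of the past.

Let $\kappa(u,u'):=\frac1k\sum_{i\le k}(-1)^{u_i+u_i'}$. The $s$ entries of $I$ are independent, so $\mathbb E_I[h_u(I)h_{u'}(I)]=\kappa(u,u')^s$. With $u$ and $u'$ independent and uniform, this gives
$$M_t-M_{t-1}\le\frac{\delta^2}4\,\mathbb E_{u,u'}\Big[\kappa(u,u')^s\,\mathbb E_0[\Lambda^u_{t-1}\Lambda^{u'}_{t-1}]\Big].$$

We split the outer expectation in two.

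- Pairs with $|\kappa|\le1/2$ contribute at most $2^{-s}M_{t-1}\le M_{t-1}/T$, because the $\Lambda^u_{t-1}$ are positive.
- Pairs with $|\kappa|>1/2$ have probability at most $2e^{-k/8}$, by Hoeffding's inequality. For each such pair, (4) and the Cauchy–Schwarz inequality give $\mathbb E_0[\Lambda^u_{t-1}\Lambda^{u'}_{t-1}]\le e^{n\delta^2/4}\le e^{k/16}$. These pairs contribute at most $2e^{-k/16}\le2/T$.

Since $M_{t-1}\ge1$, we get $M_t\le(1+\delta^2/T)M_{t-1}$. As $M_0=1$ and $\delta\le1/16$, we conclude that $M_T\le e^{\delta^2}\le17/16$. ∎

### Proof of Theorem 3.5

Since $K\ge4$, we have $n\le T/2$. Whenever Lemma 3.4 applies, (2) therefore gives
$$\mathcal R_T^{\rm iid}\ \ge\ \frac\delta{16}\cdot\frac14\cdot\frac T2=\frac T{512K(s+1)}.\tag{5}$$
Also, $\delta\le1/(4K)$ implies $n\delta^2\le T/(8K^3)$.

First take $s=0$ and $K=\max\{4,\lceil T^{1/3}\rceil\}$. Condition (b) holds, so $\mathcal R_T^{\rm iid}=\Omega(T^{2/3})$.

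Now fix $\gamma\in(0,1]$ with $1+k\ge\gamma^3T$, where $k:=\mathrm{fat}(\gamma)$. We claim that $\mathcal R_T^{\rm iid}=\Omega(\gamma T/\log T)$. If $k<16\log T$, then $\gamma T\le(1+16\log T)^{1/3}T^{2/3}$, and the claim follows from the previous paragraph.

Otherwise, $k\ge16\log T$ and $\gamma^3T\le2k$. Take $s=\lceil\log_2T\rceil$ and $K=\lceil4/\gamma\rceil\le5/\gamma$. Then $s\delta\le1/(4K)\le\gamma/16$, so the instances are well defined. Furthermore, $n\delta^2\le\gamma^3T/512\le k/4$, so condition (a) holds. By (5),
$$\mathcal R_T^{\rm iid}\ge\frac{\gamma T}{2560(s+1)},$$
which proves the claim. Taking the supremum over $\gamma$ proves the theorem. ∎

## B Proofs Omitted from Section 4

We use two published results.

**Fact B.1 (Auer et al., 2002).** *Given $A$ actions and $N\ge2$ experts, EXP4 has expected regret $O(\sqrt{TA\log N})$ against every expert. This holds under bandit feedback, for every fixed sequence of advice and of rewards in $[0,1]$.*

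**Fact B.2 (Alon et al., 1997).** *Given $m$ points of $\mathcal X$ and $\gamma\in(0,1]$, there is a set $\mathcal W_0\subseteq\mathcal W$ with $\log|\mathcal W_0|=O((1+\mathrm{fat}(\gamma))\log^2(2m/\gamma))$ such that every $w\in\mathcal W$ has some $w_0\in\mathcal W_0$ with $|\langle w-w_0,x\rangle|\le8\gamma$ at all $m$ points.*

### Proof of Lemma 4.1

Create an expert for each $z\in\mathcal Z$ and each multiple $b'$ of $\gamma$ in $[-3,2]$. This expert recommends $\mathrm{clip}(b'+z_t)$, rounded down to a multiple of $\gamma$. There are at most $6|\mathcal Z|/\gamma$ experts and at most $2/\gamma$ prices.

Given $(w,b)$ and $z$, choose $b'\in[b-2\gamma,b-\gamma]$. In every round with $|z_t-\langle w,x_t\rangle|\le\gamma$, the number $b'+z_t$ lies between $b+\langle w,x_t\rangle-3\gamma$ and $b+\langle w,x_t\rangle$. By (1), the expert loses at most $4\gamma$ in such a round, including the rounding. It loses at most $1$ in any other round. Running EXP4 on the experts and applying Fact B.1 gives the bound. ∎

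### Proof of Theorem 4.2

Let $\gamma:=2\rho_T$ and $m:=\lceil\gamma T\log T\rceil$. If $24\gamma>1$ or $m\ge T$, the trivial bound $T$ suffices, so assume otherwise.

By the definition of $\rho_T$, we have $1+\mathrm{fat}(\gamma)<\gamma^3T$. Since $\gamma\ge T^{-1/3}$, the covers of Fact B.2 on at most $2m$ points have size at most $e^H$, where $1\le H=O(\gamma^3T\log^2T)$.

The seller posts arbitrary prices in the first $m$ rounds and builds a cover $\mathcal W_0$ on $x_1,\dots,x_m$. For the remaining rounds, it applies Lemma 4.1 with tolerance $24\gamma$ to the predictors $z_t=\langle w_0,x_t\rangle$, for $w_0\in\mathcal W_0$.

Fix $(w,b)$, and let $\hat w\in\mathcal W_0$ be the element that approximates $w$. We bound the probability that $|\langle\hat w-w,x\rangle|>24\gamma$ on a fresh feature vector $x$. Draw an independent sample $x_1',\dots,x_m'$, and let $Y$ count the points of this sample at which the inequality holds.

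Condition on the unordered pairs $\{x_i,x_i'\}$, and fix a cover $\mathcal W_1$ on these $2m$ points. The order within each pair is uniform and independent across pairs. Suppose that $Y\ge i$. Then the element $w_1\in\mathcal W_1$ approximating $\hat w$ satisfies $|\langle w_1-w,x\rangle|\le16\gamma$ at all of $x_1,\dots,x_m$, and violates this inequality at $i$ or more of $x_1',\dots,x_m'$.

For a fixed $w_1$, this requires a prescribed order in at least $i$ pairs, which has probability at most $2^{-i}$. A union bound gives $\Pr[Y\ge i]\le e^H2^{-i}$, and so $\mathbb EY=O(H)$.

Consequently, each later round is an error for $\hat w$ with probability $O(H/m)$. Applying Lemma 4.1 conditionally on the data, the regret is at most
$$m+O\Big(\gamma T+\frac{TH}m+\sqrt{(T/\gamma)(H+\log T)}\Big)=O(\gamma T\log T).\qquad∎$$

### Proof of Theorem 4.3

**Part I: The lower bound.** Let $\gamma\in(0,1]$ and $k=\min\{d,\lfloor\gamma^{-q}\rfloor\}$. The points $x^i=e_i$, for $i\le k$, are shattered at scale $\gamma$ by the weights $\gamma\sum_{i\le k}\sigma_ie_i\in\mathcal W$. Hence $1+\mathrm{fat}(\gamma)\ge\min\{d,\gamma^{-q}\}$.

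For $\gamma=Q/T=\min\{(d/T)^{1/3},T^{-1/(q+3)}\}$, this minimum is at least $\gamma^3T$. Thus $\rho_T\ge Q/T$, and Theorem 3.5 applies.

**Part II: The upper bound when $Q=d^{1/3}T^{2/3}$.** Let $\gamma=(d/T)^{1/3}\le1$. The ball $\mathcal W$ has a $\gamma$-net in the $\ell_q$ norm of size at most $(3/\gamma)^d$. By Hölder's inequality, the net point nearest to $w$ gives a predictor with no errors. Lemma 4.1 yields regret $O(\gamma T\sqrt{\log T})$.

**Part III: The upper bound when $Q=T^{(q+2)/(q+3)}$.** Let $\gamma=T^{-1/(q+3)}$, $\eta=(\gamma/4)^{q-1}$, and $\Psi(\theta):=\|\theta\|_{q^*}^{q^*}/q^*$. The map $a\mapsto\mathrm{sign}(a)|a|^{q^*-1}$ is $(q^*-1)$-Hölder with constant $2$. Integrating in each coordinate gives
$$\Psi(\theta+h)\le\Psi(\theta)+\langle\nabla\Psi(\theta),h\rangle+2\|h\|_{q^*}^{q^*}.\tag{6}$$

Let $J:=(4/\gamma)^q$. Each sequence $c\in\{-1,0,1\}^T$ with at most $J$ nonzero entries defines a predictor through
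$$\theta_1=0,\qquad z_t=\langle\nabla\Psi(\theta_t),x_t\rangle,\qquad\theta_{t+1}=\theta_t+\eta c_tx_t.$$
There are at most $(2T+1)^J$ such predictors.

Given $w$ and the features, define $c$ recursively. Let $c_t$ be the sign of $\langle w,x_t\rangle-z_t$ if this difference exceeds $\gamma$ in absolute value, and let $c_t=0$ otherwise.

The potential $\Psi(\theta_t)-\langle w,\theta_t\rangle$ starts at zero. By Young's inequality, it is always at least $-1/q\ge-1/2$. By (6) and $\eta^{q^*-1}=\gamma/4$, each nonzero $c_t$ lowers it by at least $\eta\gamma-2\eta^{q^*}=\eta\gamma/2$. Hence $c$ has at most $1/(\eta\gamma)\le J$ nonzero entries. Its predictor thus belongs to the family and makes at most $J$ errors.

Since $J=4^q\gamma^3T$, Lemma 4.1 yields regret $O_q(\gamma T\sqrt{\log T})$. ∎

## C Proofs Omitted from Section 5

### Proof of Lemma 5.1

Let $n:=\lceil2\pi/\epsilon\rceil$, $m:=\lceil\log_2(n/\epsilon)\rceil$, and $S:=mn$. For $0\le\ell<S$, define the node $\theta_\ell:=-\pi+2\pi\ell/S$ and the price $\bar p_\ell:=\mathrm{clip}(\theta_\ell)$.

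**Part I: A random discount.** Consider the generalized Jackson kernel
$$\Phi(z):=\Big(\frac{\sin(nz/2)}{n\sin(z/2)}\Big)^{2m}=\Big|\frac1n\sum_{a=0}^{n-1}e^{\mathrm iaz}\Big|^{2m}=\mathbb E\cos(Uz).$$
Here $U$ is a sum of $m$ independent differences of two independent uniform elements of $\{0,\dots,n-1\}$. In particular, $U$ is an integer with $|U|<S$.

The sum $\sum_\ell\cos(U(z-\theta_\ell))$ vanishes unless $U=0$. Hence $Z:=\sum_\ell\Phi(z-\theta_\ell)$ does not depend on $z$. Taking $z=\theta_0$ shows that $Z\ge1$. The numbers $\lambda_\ell(z):=\Phi(z-\theta_\ell)/Z$ therefore form a probability vector for every real $z$.

If the distance between $z$ and $\theta_\ell$ modulo $2\pi$ exceeds $\epsilon$, then $|\sin((z-\theta_\ell)/2)|\ge\epsilon/\pi$, and so $\Phi(z-\theta_\ell)\le4^{-m}$. Such nodes have total probability at most $mn4^{-m}\le n2^{-m}\le\epsilon$.

Now let $z^\star:=b+\langle w,x\rangle\in[-2,3]$, and draw $\ell$ from $\lambda(z^\star-\epsilon)$. The interval $[z^\star-2\epsilon,z^\star]$ lies inside $(-\pi,\pi)$, so it contains $\theta_\ell$ with probability at least $1-\epsilon$. By (1), the expected revenue of $\bar p_\ell$ is at least $r(f_{w,b}(x),v)-3\epsilon$.

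**Part II: Representation in $\mathcal H$.** For reals $\omega$ and $\varphi$, Taylor expansion gives
$$\cos(\omega\langle w,x\rangle+\varphi)=\sum_{i\ge0}c_i\langle w,x\rangle^i,\qquad|c_i|\le\frac{|\omega|^i}{i!}.$$
This is the inner product of $\psi(x)$ with $(2^{i/2}c_iw^{\otimes i})_{i\ge0}$, a vector of norm at most $\sum_i2^{i/2}|c_i|\le e^{\sqrt2|\omega|}$.

The function $x\mapsto\lambda_\ell(b-\epsilon+\langle w,x\rangle)$ is an average of such cosines with $|\omega|<S$, divided by $Z\ge1$. It therefore equals $\langle F_\ell^\star,\psi(x)\rangle$ for some $F^\star_\ell$ of norm at most $e^{\sqrt2S}$. Finally, $\|F^\star\|\le\sqrt S\,e^{\sqrt2S}\le e^{2S}$. ∎

### Proof of Theorem 5.2

Fix the sequence and $(w,b)$, and take $F^\star$ from Lemma 5.1. The function $\phi_t$ is convex and $2\|\hat r_t\|$-Lipschitz, and $\|\hat r_t\|\le S/\epsilon$. Hence $\|\nabla_t\otimes\psi(x_t)\|\le2\sqrt2\,S/\epsilon\le G$.

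Expanding $\|F^{t+1}-F^\star\|^2$, summing over $t$, and using convexity gives, on every sample path,
$$\sum_t\big(\phi_t(\alpha_t)-\phi_t(F^\star(x_t))\big)\le\frac{\|F^\star\|^2}{2\eta}+\frac{\eta G^2T}2\le e^{2S}G\sqrt T.$$

By the Cauchy–Schwarz inequality, $\phi_t(\alpha_t)\ge-\langle\hat r_t,\mu_t\rangle$. Since $F^\star(x_t)\in\Delta$, we also have $\phi_t(F^\star(x_t))=-\langle\hat r_t,F^\star(x_t)\rangle$. Given the past, $\hat r_t$ has mean $r_t:=(r(\bar p_\ell,v_t))_{\ell<S}$. Taking expectations,
$$\mathbb E\sum_t\langle r_t,F^\star(x_t)-\mu_t\rangle\le e^{2S}G\sqrt T.$$
Sampling from $\nu_t$ instead of $\mu_t$ costs at most $\epsilon$ per round, and Lemma 5.1 costs at most $3\epsilon$ per round. The regret is thus at most
$$4\epsilon T+\frac{3S}\epsilon\,e^{2S}\sqrt T.$$

Take $\epsilon=C\log\log T/\log T$ with a large constant $C$. For large $T$, we then have $S\le\frac18\log T$, so the second term is $\widetilde O(T^{3/4})$.

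For the running time, observe that
$$\alpha_t=-\eta\sum_{\tau<t}\frac{\nabla_\tau}{1-\langle x_\tau,x_t\rangle/2},$$
which takes $O(t(d+S))$ operations. Projection onto $\Delta$ takes $O(S\log S)$ operations. A valid subgradient is $-\hat r_t+\|\hat r_t\|(\alpha_t-\mu_t)/\|\alpha_t-\mu_t\|$, with the last term omitted when $\alpha_t=\mu_t$. Since $\|\alpha_t\|=O(T)$, storing each $\nabla_t$ to $O(\log T)$ bits changes the regret bound by only $O(1)$. ∎

### Proof of Proposition 5.4

Use the grid of Lemma 3.1 with $L=k+1$, so that $\delta=1/(4(k+1))$ and the assumed regret is at most $\delta T/64$. Convert each pair $(z_t,\zeta_t)$ from the source into
$$x_t:=\frac{z_t}{\lceil\sqrt k\rceil},\qquad v_t\sim\mathcal V(a)\ \text{ with }\ a_\ell:=(-1)^{\ell+\zeta_t}.$$
Run the seller on these data, and let $\ell_t:=\ell(p_t)$. Choose $t\le T$ uniformly, and accept if $\ell_t\equiv\zeta_t\pmod2$.

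For the uniform source, $\zeta_t$ is independent of everything the seller has seen when posting $p_t$. The test accepts with probability $1/2$.

For a noisy parity source with any fixed secret $u$, the pairs $(x_t,v_t)$ are i.i.d. Let $b:=1/4$ and $w:=\delta\lceil\sqrt k\rceil u$, so that $\|w\|\le2k\delta\le1/2$. The policy $f_{w,b}$ posts the grid price with index $\langle z_t,u\rangle$. The parity of this index equals $\zeta_t$ with probability $3/4$, so the policy earns $\frac18+\frac\delta{32}$ per round.

By Lemma 3.1, the seller earns at most $\frac18+\frac\delta{16}\mathbb E(-1)^{\ell_t+\zeta_t}$ in round $t$. The regret bound therefore forces
$$\frac1T\sum_t\mathbb E(-1)^{\ell_t+\zeta_t}\ge\frac14,$$
and the test accepts with probability at least $5/8$.

The advantage is thus at least $1/8$. The reduction samples only from explicit rational distributions. It can be implemented with fair coins in time $\mathrm{poly}(k,T)$ and with total variation error below $1/100$, which leaves an advantage of at least $1/10$. ∎

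### Proof of Theorem 5.5

For the first statement, take $d=k$ and $T=\lceil k^{(C+2)/c}\rceil$. The assumed regret is $O(T/k^2)$, so Proposition 5.4 applies for all large $k$ and solves LPN in polynomial time.

For the second statement, choose $\beta$ with $1/(1+c)<\beta<1$, and take $d=k$ and $T=2^{\lceil k^\beta\rceil}$. The assumed regret is $O(T/k^{\beta(1+c)})=o(T/k)$. Proposition 5.4 again applies for all large $k$, and it solves LPN in time $\mathrm{poly}(k,T)=2^{O(k^\beta)}$. ∎
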